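\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\myh}{h_{\text{eff}}}
\newcommand{\rr}{\rho_{\text{r}}}
\newcommand{\rc}{\rho_{\text{c}}}
\newcommand{\e}{\text{e}}
\newcommand{\ii}{\text{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Logarithmic Level Repulsion due to Dynamical Tunneling in Kicked Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For kicked systems with a mixed phase space we derive the distribution of small
level spacings $s$ from the quantum map itself, without a random matrix model.
The kicking potential is arbitrary on an interval containing the regular region
and random outside. If the long-lived resonances of the opened map are not nearly
degenerate, we prove that the distribution lies between two staircases. Both have
one step for each tunneling rate, with the same exactly known heights.
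Semiclassically this gives a function of $\myh\ln s$, to which the fractional
power law is a local approximation. For a harmonic island we verify the
non-degeneracy and obtain an explicit law.
\end{abstract}

\maketitle

The character of classical motion leaves its mark on quantum spectra. Levels of
generic integrable systems are expected to be uncorrelated \cite{BerTab}, while
those of chaotic systems repel like eigenvalues of random matrices \cite{BGS}.
The difference is most visible in the level-spacing distribution $P(s)$ at small
$s$.

Most Hamiltonian systems have both regular and chaotic regions, of relative sizes
$\rr$ and $\rc=1-\rr$. Berry and Robnik assigned an independent spectrum to each
region, which implies $P(0)>0$ \cite{BerRob}. Numerical spectra instead show a
weak repulsion, commonly fitted by
\begin{equation}\label{power}
P(s)\propto s^{\beta}
\end{equation}
with $0<\beta<1$ \cite{ProRob}.

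One source of this repulsion is dynamical tunneling \cite{DavHel,Shu}, which was
included through a single coupling scale in Refs.~\cite{PodNar,Vid,BatRob}.
B\"acker, Ketzmerick, L\"ock, and Mertig \cite{BKLM} recognized that each regular
state has its own scale. They obtained a staircase resembling Eq.~\eqref{power}
with $\beta\propto\myh$, and expected the mechanism to persist for more
complicated phase spaces. Later work added flooding \cite{Rud}, localization of
chaotic states \cite{BatRob13}, and broad distributions of matrix elements
\cite{Cra}. All these theories replace the system by a random matrix or by a
fitting formula. In Refs.~\cite{BKLM,Rud} the chaotic levels are assumed to obey
Wigner statistics, the couplings to be independent Gaussians, and the avoided
crossings to involve two levels. The rigorous results on mixed systems that we
know of concern the division of the states \cite{MarOKe,Gom}, not their small
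spacings.

In this Letter we prove the staircase for an ensemble of kicked systems, with none
of these three assumptions. The regular region may contain resonance chains and may
be surrounded by hierarchical structures and partial barriers. We find the exact
step heights and show that all other small spacings are negligible. This requires
a proof that the remaining levels repel. In the semiclassical limit the staircase
becomes a function of $\myh\ln s$, which we evaluate for a harmonic island. It is
not a power law.

We study $H=p^2/2+V(q)\sum_n\delta(t-n)$ on the unit torus, with $\myh=1/N$ and
$N$ even. In the position basis the quantum map is
\begin{equation}\label{map}
\langle k|U_0|j\rangle=(\ii N)^{-1/2}\,
\e^{\ii\pi(k-j)^2/N-2\pi\ii NV(j/N)} .
\end{equation}
Fix $0<l<1/2$. Let $J$ be an interval of $lN+O(1)$ sites, on which $V$ is
arbitrary. The other $M$ sites form the set $\Omega$, with projector $\Pi$. Our
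ensemble is $U=U_0W$, where $W$ is diagonal, equal to one on $J$, and has
independent uniform phases $w_j$ on $\Omega$. Averages are denoted by $\E$. The
standard-map ensemble of Ref.~\cite{BKLM} is built in the same way with $l=0.45$,
but uses a quadratic kick of variable strength in place of independent phases.
Spacings are measured in units of $2\pi/N$, and $I(s)=\int_0^sP(s')\,\text{d}s'$.

Tunneling rates are defined by absorption on $\Omega$, as is usual
\cite{BKL}. Let $A$ be the block of $U_0$ on $J$. Its eigenvalues
$z_m=|z_m|\e^{\ii\varepsilon_m}$ are the resonances, with rates
$\gamma_m=1-|z_m|^2$. The rates are positive, because the block of $U_0$ from $J$
to $\Omega$ is a Vandermonde matrix up to phases. We make one assumption, for some
$\Lambda\ge N$:
\begin{quote}
(i) No point of the unit circle has two resonances within distance $1/\Lambda$.
\end{quote}
Reference \cite{BKLM} separates the regular levels by a mean spacing, which
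corresponds to $\Lambda\sim N$. For us $\ln\Lambda=o(N)$ is enough. For the
resonances with $\gamma_m<1/\Lambda$ we set
\begin{align}
\rho_m&=\frac1N\Big(M+\sum_{n\ne m}
\frac{\gamma_n}{|\e^{\ii\varepsilon_m}-z_n|^2}\Big),\label{rho}\\
v_m&=\frac{N}{2\pi}\sqrt{\frac{\gamma_m}{N\rho_m}}.\label{vm}
\end{align}
We will see that $\rho_m\in[1/2,1+2\Lambda]$ is the mean density of all other
levels at $\varepsilon_m$. For $\rho_m=\rc$, $v_m$ is the typical coupling of
Ref.~\cite{BKLM}.

Our main result is as follows. \emph{There are constants $c,C_*>0$, depending only
on $l$, with this property. Let $N$ be large, let (i) hold with
$N\le\Lambda\le\e^{cN}$, and put $\tau=C_*\sqrt{N\ln\Lambda}$. Then for all
$0<s\le\e^{-2\tau}$}
\begin{subequations}\label{main}
\begin{align}
\frac{I(s)}{s}&\ge\frac2N\sum_{2v_m<s}\rho_m
\Big(1-\frac{2v_m}{s}\Big)^2-\Lambda^{-2},\label{lower}\\
\frac{I(s)}{s}&\le\frac2N\sum_{v_m<s\e^{\tau}}\rho_m+\Lambda^{-2}.\label{upper}
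\end{align}
\end{subequations}
The error $\Lambda^{-2}$ is smaller than a single step. For exponentially small
rates the tunneling regime covers a range of order $N$ in $\ln s$, and each step
is located to within $\tau=o(N)$.

In the derivation $\delta=2\pi s/N$ is the spacing as an angle, and $C$ denotes
varying constants that depend only on $l$. At the end we choose $C_*$ large and
then $c$ small. Thus $\e^{-\tau}$ and $\delta$ are below every power of $1/\Lambda$
that occurs. We use the theorem of Davies and Simon \cite{DavSim}: an $n\times n$
contraction $A$ satisfies, for $|z|\ge1$,
\begin{equation}\label{DS}
\|(z-A)^{-1}\|\le\frac{4n}{\pi\,\text{dist}(z,\text{spec}\,A)} .
\end{equation}

We begin by describing $J$ as a scatterer. For a vector $x$ on $\Omega$ put
$y=(z-A)^{-1}(1-\Pi)U_0x$ and define $S(z)$ by
\begin{equation}\label{S}
U_0(x+y)=z\,(Sx+y).
\end{equation}
Conservation of the norm shows that $S$ is unitary for $|z|=1$ and a strict
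contraction for $|z|>1$. If $U\psi=z\psi$, then $x=\Pi\psi$ obeys $x=SWx$. A
diagonal unitary transformation makes $U_0$ and $S$ symmetric, so
$|S_{kj}|=|S_{jk}|$.

A resonance with $\gamma=\gamma_m<1/\Lambda$ can be split off as a
Blaschke-Potapov factor. Rotate the spectrum such that $z_m=r>0$. The normalized
eigenvector $e$ of $A$ satisfies $U_0e=re+\sqrt\gamma\,u$, with a unit vector $u$
on $\Omega$. The compression $U'$ of $U_0$ to $e^\perp$ obeys
$U'U'^\dagger=1-\gamma uu^\dagger$. Hence
$\tilde U_0=(1-\gamma uu^\dagger)^{-1/2}U'$ is unitary, and the off-diagonal part
of the $e$-row of $U_0$ is $-\sqrt\gamma\,u^\dagger\tilde U_0$. Eliminating $e$
therefore replaces $U_0$ by $[1+(b-1)uu^\dagger]\tilde U_0$, so that
\begin{equation}\label{factor}
S=[1+(b-1)uu^\dagger]\tilde S,\qquad b=\frac{rz-1}{z-r}.
\end{equation}
A tilde marks quantities of $\tilde U_0$. Its open map $\tilde A$ is the
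compression of $A$ to $e^\perp$ and has the resonances $z_n$, $n\ne m$. By (i) and
Eq.~\eqref{DS},
\begin{equation}\label{reduced}
\|(z-\tilde A)^{-1}\|\le3\Lambda^2,\qquad\|\tilde S'(z)\|\le10\Lambda^4
\end{equation}
for $|z|\ge1$ and $|z-1|\le1/(2\Lambda)$.

Levels can only repel if $\Omega$ does not fall into decoupled parts at the
eigenphase considered. We exclude this using a fact about polynomials. Let $f$ be
monic of degree $n\le N$, with $|f|\le Y$ on the unit circle. For each
$\epsilon>0$ there is $C_\epsilon$ such that, if $N\le Y\le\e^{N/C_\epsilon}$, any
$N'$ consecutive $N$th roots of unity $\zeta$ satisfy
\begin{equation}\label{poly}
\#\{\zeta:|f(\zeta)|<Y^{-C_\epsilon}\}\le N'n/N+\epsilon N .
\end{equation}

The proof follows the idea of Erd\H os and Tur\'an \cite{ErdTur}. Reflecting zeros
into the unit disk lowers $|f|$ on the circle, so assume that all zeros $\zeta_i$
lie in the closed disk. Then $\ln|f|$ has mean zero, and its mean modulus is at
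most $2\ln Y$. Its Fourier coefficients give $|\sum_i\zeta_i^k|\le4k\ln Y$. Take a
nonnegative trigonometric polynomial that exceeds $1+\epsilon$ on the given arc
and has mean $N'/N+O(\epsilon)$, with degree bounded in terms of $\epsilon$.
Summing its harmonic extension over the $\zeta_i$ shows that at most
$N'n/N+O(\epsilon N)$ zeros lie within $1/N$ of the arc. The disks of radius $1/N$
around the roots of unity are disjoint, so at most this many contain a zero. In
any other disk $\ln(\e Y/|f|)$ is positive and harmonic. If its center is counted
in Eq.~\eqref{poly}, Harnack's inequality makes this function at least
$(C_\epsilon/3)\ln Y$ on an arc of length $1/N$. Its mean over the circle is
$1+\ln Y$, so there are $O(N/C_\epsilon)$ such disks. Rescaling $\epsilon$ gives
Eq.~\eqref{poly}.

We call $S$ \emph{connected} if any two sites of $\Omega$ are joined by at most
four links $(k,j)$ with $|S_{kj}|,|S_{jk}|\ge\Lambda^{-C}$. This holds whenever
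$\|y\|\le\Lambda^{C}\|x\|$ in Eq.~\eqref{S} and $1\le|z|\le2$. Indeed, for
$x=|j\rangle$ Eq.~\eqref{map} gives
$\sqrt N|zS_{kj}|=|f(\e^{\pm2\pi\ii k/N})|$. Here $f$ has degree
$lN+\text{dist}(j,J)+O(1)$. Its leading coefficient comes from the site $j$, and
the others are components of $y$ up to phases. Let $\Omega_0$ consist of the
$\epsilon N$ sites next to one end of $J$, with $\epsilon\ll1/2-l$. By
Eq.~\eqref{poly} each site of $\Omega_0$ is linked to more than half of $\Omega$,
so any two of them have a common neighbor. For arbitrary $j$ the degree is at most
$3N/4$, and Eq.~\eqref{poly} with $\epsilon/10$ provides a link from $j$ into
$\Omega_0$.

Close to a resonance $y$ can be exponentially large, and more care is needed. Call
$z_m$ \emph{narrow} if $\gamma_m<\Lambda^{-2K}$, and call
$|\phi-\varepsilon_m|\le\Lambda^{-K}$ its neighborhood. Let $z=\e^{\ii\phi}$ or
$\e^{\ii\phi+\delta}$. Outside the neighborhoods Eq.~\eqref{DS} gives
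$\|(z-A)^{-1}\|\le\Lambda^C$, so $S$ is connected. At the edge of a neighborhood
$\sqrt\gamma/|z-r|\le2$, so Eq.~\eqref{reduced} and the $e$-row of Eq.~\eqref{S}
give $\|y\|\le12\Lambda^2\|x\|$. There $S$ is connected with an exponent $C_0$
independent of $K$, and $b-1=O(\Lambda^{-K})$. We fix $K=C_0+5$. By
Eqs.~\eqref{factor} and \eqref{reduced}, $\tilde S$ is then connected in the
entire neighborhood.

To transfer this to $S$ we introduce a weight $Q$, equal to one outside the
neighborhoods and
\begin{equation}\label{Q}
Q(\phi)=1+\gamma_m/|z-z_m|^2
\end{equation}
inside. Its integral is $O(N)$. On a link of $\tilde S$ we have
$S_{kj}=\tilde S_{kj}\,g(z)/(z-r)$ with
\[
g=z-r-(1-r)(1+z)\,u_k(u^\dagger\tilde S)_j/\tilde S_{kj}.
\]
By Eq.~\eqref{reduced}, $\text{d}g/\text{d}\phi=\ii+o(1)$. Hence
$|g|\ge|\phi-\phi_*|/2$ for some $\phi_*$, with corresponding point $z_*$. For any
large $C_1$, the set where $|g|<\Lambda^{-C_1}|z-r|$ thus has length
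$O(\Lambda^{-C_1}|z_*-r|)$. On it $|z-r|$ is comparable to $|z_*-r|\ge\gamma/2$.
Summing over links and resonances, $S$ is connected except on a set with
\begin{equation}\label{except}
\int Q\,\text{d}\phi=O(N^3\Lambda^{-C_1}).
\end{equation}

Next we show that in a connected system transition amplitudes are rarely small.
Let $G=(1-SW)^{-1}S$, and let $G^{(k)}$ be its value at $w_k=0$. For a unit vector
$u$ on $\Omega$ write $\langle u|G|j\rangle=R/\det(1-SW)$. Both polynomials are
affine in each $w_k$. The denominator equals one at $W=0$ and has no zero in the
open polydisk, so the logarithm of its modulus has mean zero. By subharmonicity,
as in Herman's method \cite{Her},
\begin{equation}\label{jensen}
\cL(u,j):=\E\ln|R|\ge\ln|\langle u|S|j\rangle| .
\end{equation}
The dependence on one phase is
\[
\langle u|G|j\rangle=\langle u|G^{(k)}|j\rangle+
\frac{\langle u|G^{(k)}|k\rangle\,w_k\,G^{(k)}_{kj}}{1-w_kG^{(k)}_{kk}},
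\]
with $|G^{(k)}_{kk}|\le1$. For $|a''|\le1$, the mean of $\ln|a+a'w/(1-a''w)|$ over
$w$ is $\ln\max(|a|,|a'-aa''|)\ge\ln|a'/2|$. Therefore
\begin{equation}\label{triangle}
\cL(u,j)\ge\cL(u,k)+\cL(k,j)-\ln2 .
\end{equation}
Suppose that $S$ is connected, and that either $u$ is a site or $S$ is unitary.
Then $|\langle u|S|k\rangle|\ge\Lambda^{-C}$ for some $k$. Equations
\eqref{jensen} and \eqref{triangle} give $\cL(u,j)\ge-C\ln\Lambda\ge-\tau/4$ for
every $j$.

The logarithms are also concentrated. For $|a|\le1$ and $|\lambda|\le1/2$ the
binomial series gives
\[
\E|1+aw|^\lambda\le\frac{\Gamma(1+\lambda)}{\Gamma(1+\lambda/2)^2}
\le\e^{\lambda^2}.
\]
Reveal the phases one by one. By Jensen's inequality, each martingale increment of
$\ln|R|$ has a conditional exponential moment obeying the same bound. A deviation
by $t\le N$ in a given direction thus has probability at most $\e^{-t^2/4N}$. The
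same holds for the denominator. With $t=\tau/8$ we obtain
\begin{equation}\label{small}
\text{Prob}\big(|\langle u|G|j\rangle|<\e^{-\tau/2}\big)\le
p_*:=2\Lambda^{-C_*^2/256}.
\end{equation}
This remains true if $w_j$ is set to zero, and for $u=|i\rangle$ if both $w_i$ and
$w_j$ are, since only the denominator changes.

We now divide the spacings below $\delta$ into two classes,
\begin{equation}\label{split}
I(s)=I_{\text{r-c}}(s)+I_{\text{rest}}(s).
\end{equation}
Call $z_m$ \emph{very narrow} if $\gamma_m<\delta\Lambda^{-18}$. This includes all
terms of Eq.~\eqref{lower}, for which $\gamma_m\le3\Lambda^2\delta^2$. A spacing
belongs to $I_{\text{r-c}}$ if its left end is within $10\delta$ of the phase
$\varepsilon_m$ of a very narrow resonance.

For the first class fix such a resonance and put $\varepsilon_m=0$. Let $\phi_a$
and $\psi_a$ be the eigenphases and eigenvectors of $\tilde U=\tilde U_0W$, and
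let $\mu_a=|\langle u|\psi_a\rangle|^2$. After the elimination of $e$, the
eigenvalue equation of $U$ reads
\begin{equation}\label{secular}
\tan\frac\phi2=\frac{1-r}{1+r}\sum_a\mu_a\cot\frac{\phi-\phi_a}{2}.
\end{equation}
Powers $\tilde U^n$ with $n\ge1$ are polynomials in the $w_j$, so
$\E\,\tilde U^n=[\tilde U_0(1-\Pi)]^n$. Summing the Fourier series gives, for
$|\phi|=O(\delta)$,
\begin{equation}\label{sumrule}
\begin{split}
\E\sum_a\delta_{\text{D}}(\phi-\phi_a)&=\frac{N\rho_m}{2\pi}\,
[1+O(\delta\Lambda)],\\
\E\sum_a\mu_a\,\delta_{\text{D}}(\phi-\phi_a)&=\frac1{2\pi},
\end{split}
\end{equation}
where $\delta_{\text{D}}$ is the Dirac function. The squared coupling
$\gamma\mu_a$ thus has mean $(2\pi v_m/N)^2$. In this sense the golden rule
\eqref{vm} is exact.

Only one term of Eq.~\eqref{secular} matters, as we show by the argument of
Ref.~\cite{CGK}. Let $\tilde n(\theta)$ count the levels with $|\phi_a|<\theta$,
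and take $\theta=\Lambda^{-13}$. By Eq.~\eqref{reduced} each of them has
$|\psi_a(j)|^2\ge\Lambda^{-6}$ for some $j\in\Omega$. Averaging over $w_j$ alone
makes the spectral measure of $|j\rangle$ uniform \cite{Joy}. Replacing $w_j$ by an
independent copy is a perturbation of rank one, and changes $\tilde n(\theta)$ by
at most one. Hence
\begin{align*}
\E\,\tilde n(11\delta)[\tilde n(\theta)-1]
&\le\Lambda^6M\,\frac{11\delta}{\pi}\,\E\,\tilde n(\theta)\\
&=O(\delta\Lambda^{-4}).
\end{align*}
The two spectra interlace, so there are at most $\tilde n(11\delta)$ spacings to
be counted. Up to the error just obtained we may therefore assume
$\tilde n(\theta)=1$. Since $\sum_a\mu_a=1$, the other terms of
Eq.~\eqref{secular} sum to $O(\gamma/\theta)$. For $\phi=O(\delta)$ it becomes
$[\phi+O(\delta\Lambda^{-5})](\phi-\phi_a)=\gamma\mu_a[1+O(\gamma)]$. Whenever
either the spacing or the quantity
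\begin{equation}\label{twolevel}
\sqrt{\phi_a^2+4\gamma\mu_a}
\end{equation}
is below $2\delta$, the two agree up to $O(\delta\Lambda^{-5})$. This uncertainty
changes the following bounds by $O(s\Lambda^{-4})$.

By Eq.~\eqref{sumrule} the mean number of levels with $|\phi_a|<\delta$ is
$2s\rho_m$, which is the step height in Eq.~\eqref{upper}. For $\eta=2v_m/s<1$,
the levels with $|\phi_a|<(1-\eta)\delta$ have mean number $2s\rho_m(1-\eta)$. By
Markov's inequality at most a fraction $\eta$ of them have
$4\gamma\mu_a\ge\eta\delta^2$. For the others Eq.~\eqref{twolevel} is below
$\delta$, which gives the term in Eq.~\eqref{lower}.

If instead $v_m\ge s\e^\tau$, a small spacing requires $\mu_a\le\e^{-2\tau}$. The
equation $x=\tilde SWx$ gives
$\mu_a=|\psi_a(j)|^2|\langle u|\tilde G^{(j)}|j\rangle|^2$. At a site with
$|\psi_a(j)|^2\ge\Lambda^{-6}$ the amplitude is then below $\e^{-\tau/2}$. At fixed
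$\phi$ this event is independent of $w_j$. Averaging over $w_j$ first and using
Eq.~\eqref{small} bounds the mean number of such levels by $\Lambda^6M\delta p_*$.
Summing over $m$ and dividing by $Ns$, we find that $I_{\text{r-c}}$ obeys
Eqs.~\eqref{main} with error $O(\Lambda^{-4})$.

For the second class we use Minami's method \cite{Min}, keeping a factor that
describes level repulsion. Let $z=\e^{\ii\phi+\delta}$, and let $D_{ij}$ be the
principal $2\times2$ minors of the positive matrix
$\text{Re}\,[(z+U)(z-U)^{-1}]$. Each level within $\delta$ of $\phi$ enters this
matrix with weight at least $1/(2\delta)$. By the Cauchy-Binet formula, each pair
of such levels contributes at least $1/(4\delta^2)$ times the Gram determinant of
$\Pi\psi_1,\Pi\psi_2$ to $\sum_{i<j\in\Omega}D_{ij}$. A spacing of the second class
with left end $\phi_0$ supplies such a pair for all
$\phi\in[\phi_0,\phi_0+\delta]$. For these $\phi$, every very narrow resonance has
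$|z-z_m|\ge8\delta$.

We claim that the Gram determinant is at least $\Lambda^{-C}/Q$. Any unit vector
$\psi$ in the span of the pair has $\|(U-z)\psi\|\le2\delta$. Outside the
neighborhoods, the bound on $(z-A)^{-1}$ directly gives
$\|\Pi\psi\|\ge\Lambda^{-C}$. Inside one, write $\psi=x+\psi_ee+\tilde y$ with
$x=\Pi\psi$ and $\tilde y\perp e$, and put $\omega=\|x\|+\|\tilde y\|$. The three
components of $(U-z)\psi$ yield
\begin{align*}
\|\tilde y\|&\le3\Lambda^2(\|x\|+2\delta),\\
|z-z_m|\,|\psi_e|&\le\sqrt\gamma\,\omega+2\delta,\\
\sqrt\gamma\,|\psi_e|&\le3\omega+2\delta .
\end{align*}
If $|\psi_e|\le1/2$, then $\omega\ge1/2$. Otherwise
$\omega\ge\Lambda^{-C}|z-z_m|/\sqrt\gamma$. This follows from the second line if
$|z-z_m|\ge8\delta$, and from the third line if not, because then
$\gamma\ge\delta\Lambda^{-18}$. Since $Q\le1+2/\delta$, the first line now gives
$\|x\|^2\ge\Lambda^{-C}/Q$. The span also contains a vector with $\psi_e=0$, for
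which $\|x\|^2\ge\Lambda^{-C}$. These two bounds on the eigenvalues of the Gram
matrix prove the claim, and thus
\begin{equation}\label{rest}
\frac{I_{\text{rest}}(s)}{s}\le\Lambda^C\int\text{d}\phi\;Q(\phi)
\max_{i<j\in\Omega}\E\,D_{ij}.
\end{equation}

To evaluate the average, let $W'$ be $W$ with $w_i=w_j=0$. Let $T$ be the block of
$(1-SW')^{-1}S$ on the sites $i,j$, and let $\Delta=\det(1-T^\dagger T)$. Taking
Schur complements gives
$D_{ij}=\Delta/|\det[1-T\,\text{diag}(w_i,w_j)]|^2$. The two phases can be
integrated exactly \cite{Average}, with the result
\begin{equation}\label{minami}
\E_{w_i,w_j}D_{ij}=\sqrt{\frac{\Delta}{\Delta+4|T_{ij}|^2}}\le1 .
\end{equation}

It remains to see that $\Delta$ is small. Let $\Pi_2$ project on the sites $i,j$
and put $X=(1-W'S)^{-1}\Pi_2$. For a unit vector $a$ on these sites,
Eq.~\eqref{S} with $x=Xa$ gives
\[
1-\|Ta\|^2=(1-|z|^{-2})\|x+y\|^2 .
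\]
Inside a neighborhood we choose $a$ such that $y\perp e$. In all cases we then have
$\|y\|\le\Lambda^C\|x\|$, so $\Delta\le\delta\Lambda^C\,\text{tr}\,XX^\dagger$. The
powers of $B=W'S$ have different degrees in the $w_k$ and are orthogonal under
$\E$. Since $\Pi_2\le1-BB^\dagger$, a telescoping sum gives
\[
\E\,\text{tr}\,XX^\dagger=\sum_{n\ge0}\E\,\text{tr}\,B^n\Pi_2B^{\dagger n}\le M .
\]
Hence $\E\Delta\le\delta\Lambda^C$. Where $S$ is connected, Eqs.~\eqref{small} and
\eqref{minami} give $\E D_{ij}\le p_*+\Lambda^C\e^{\tau/2}\sqrt\delta$. Elsewhere
we use $\E D_{ij}\le1$ and Eq.~\eqref{except}. With $\delta\le\e^{-2\tau}$ this
yields
\begin{equation}
I_{\text{rest}}(s)/s\le\Lambda^C\big(\Lambda^{-C_1}+p_*+\e^{-\tau/2}\big),
\end{equation}
where $C$ depends on neither $C_1$ nor $C_*$. Choosing first $C_1$ and then $C_*$
large makes this at most $\Lambda^{-3}$. Together with Eq.~\eqref{split} this
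proves Eqs.~\eqref{main}.

We turn to the dependence on $\myh$. Suppose that $\ln\Lambda=o(N)$ and that the
tunneling actions have a limiting distribution,
\[
\frac2N\sum_{v_m<\e^{-\sigma/\myh}}\rho_m\to\Phi(\sigma),\qquad\sigma>0,
\]
with $\Phi$ continuous. Since $\myh\tau\to0$, the two bounds \eqref{main} merge:
\begin{equation}\label{loglaw}
I(s)/s\to\Phi(\sigma)\quad\text{whenever}\quad-\myh\ln s\to\sigma .
\end{equation}
By taking differences, the mean of $P$ over any bin $[s,as]$ with fixed $a>1$ has
the same limit. The repulsion is therefore logarithmic, as it is in Anderson
insulators \cite{SivImr}. On a double-logarithmic scale the limit curve has the
slope
\begin{equation}\label{slope}
\beta=-\myh\,\Phi'(\sigma)/\Phi(\sigma).
\end{equation}
This confirms $\beta\propto\myh$ \cite{ProRob,BKLM} for the local exponent. A
single exponent, as in Eq.~\eqref{power}, would require an exponential $\Phi$.

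As an example we take a harmonic island. Let $J$ be the interval $|q|\le l/2$,
with $V=(1-\cos\alpha)q^2$. The island is an ellipse of area
$\rr=(\pi/4)l^2\sin\alpha$, rotated by the angle $\alpha$. We take
$\pi/3\le\alpha\le2\pi/3$ and $\alpha/2\pi$ badly approximable, e.g.\ a quadratic
irrational. Constants may now depend on $\alpha$. We will show that for $0<\nu<1$
\begin{gather}
I(s)/s\to2\rr\rc\,\nu\quad\text{at}\quad s=\e^{-\sigma(\nu)/\myh},
\label{harmonic}\\
\sigma(\nu)=\rr\big[\sqrt{1-\nu}-\nu\artanh\sqrt{1-\nu}\,\big],\label{action}
\end{gather}
provided that the spacings at $o(N)$ of the regular levels are left out. If they
are kept, the right-hand side of Eq.~\eqref{harmonic} is an asymptotic lower bound.
For $s=\e^{-\sigma/\myh}$ with $\sigma>\rr$ one has $I(s)/s\to0$ in either case.

First we verify (i). Up to diagonal phases, the columns of $U_0$ on $J$ are
samples of the kernel
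\[
\hat U(\xi,\xi')=(\ii N)^{-1/2}\chi(\xi)\,\e^{-2\pi\ii\xi\xi'/N}\chi(\xi')
\]
on the real line, where $\chi(\xi)=\e^{\ii\pi\xi^2\cos\alpha/N}$. This is the
oscillator propagator, with Hermite eigenfunctions $h_n$ and eigenvalues
$\lambda_n=\e^{-\ii(n+1/2)\alpha}$. Let $y$ be a unit vector on $J$ with
$\|(U_0-\lambda)y\|\le\epsilon$ and $|\lambda|=1$. We lift it to the line, calling
errors $N^C\epsilon+O(N^{-\infty})$ negligible. The function
$f(\xi)=\lambda^{-1}\sum_k\hat U(\xi,k)y_k$ agrees with $y$ at the sites up to
$\epsilon$, and $f/\chi$ contains only frequencies below $1/4$. By the sampling
theorem with a rapidly decaying kernel, $f$ is negligible for
$l'N/2\le|\xi|\le N/2$ with any fixed $l'>l$. Cut $f$ off smoothly in this region to
obtain $\Psi$, supported in $|\xi|<N/4$. The local frequencies of $\chi\Psi$ are at
most $l/2+|\cos\alpha|/2<1/2$. By nonstationary phase, $\hat U\Psi$ is negligible
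for $|\xi|\ge N/2$. For $|\xi|\le N/2$, Poisson summation allows us to replace the
integral in $\hat U\Psi$ by the sum over sites. Thus $(\hat U-\lambda)\Psi$ is
negligible. Moreover $\|\Psi\|\approx1$, and the bounds on position and frequency
show that the mean of $n$ in the state $\Psi$ is $O(N)$.

Now let two resonances lie within $1/\Lambda$ of $\lambda$. Their Schur vectors
span a two-dimensional space of such $y$, with $\epsilon=O(\Lambda^{-1/2})$. The
$\lambda_n$ with $n\le CN$ carry half the weight of every $\Psi$ and are separated
by at least a constant times $1/N$. Choosing $\Psi$ orthogonal to the $h_n$ whose
eigenvalue is closest to $\lambda$ gives a contradiction when $\Lambda$ is a large
power of $N$. So (i) holds with $\Lambda=N^C$.

Next we find the rates. Let $d_n=\sum_{|k|>lN/2}|h_n(k)|$. For $n=\nu\rr N$ with
$\nu<1$, the asymptotics of Hermite functions \cite{Sze} give
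$d_n=\e^{-N\sigma(\nu)+o(N)}$. By Poisson summation, $h_n$ restricted to $J$ solves
the eigenvalue equation up to $O(d_n)$. By Eqs.~\eqref{DS} and \eqref{reduced} it
lies within $N^Cd_n$ of an eigenvector $e$ of $A$, so $\sqrt\gamma\le N^Cd_n$.
Conversely, the lift shows that any resonance with exponentially small $\gamma$ is
within $O(N^{-\infty})$ of some $\lambda_n$ with $n\le[\rr+o(1)]N$. Extend the
harmonic potential to a longer interval $J'$ of length below $1/2$, for which the
tail $d_n'$ is exponentially smaller than $d_n$. Both $e$ and $h_n$ approximate the
same isolated eigenvector of the open map on $J'$, so they agree up to
$N^C(\sqrt\gamma+d_n')$. Since $e$ vanishes on $J'\setminus J$, we get
$d_n\le N^C\sqrt\gamma$. The exponentially small couplings are therefore
$v_n=\e^{-N\sigma(\nu)+o(N)}$, and there are no others.

Finally we average the heights. Schur's inequality gives
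$\sum_m|z_m|^{2t}\le\text{tr}\,A^{\dagger t}A^t$. For fixed $t$, Egorov's theorem
\cite{MarOKe} shows that this trace, divided by $N$, tends to the area that stays
in $J$ for $t$ steps. Such orbits cannot wrap around the torus, as
$l(1+|\cos\alpha|)<1$, so the area decreases to $\rr$ for $t\to\infty$. The regular
resonances found above already account for $[\rr-o(1)]N$, and their contribution
to Eq.~\eqref{rho} is negligible. Of the others, at most $\epsilon_tN$ have
$\gamma\le1/t$, with $\epsilon_t\to0$. In particular only $o(N)$ have
$\gamma<1/N$, and for each of these we leave out the nearest regular level. Each
term in Eq.~\eqref{rho} is a Poisson kernel of mean one. The regular phases are
equidistributed and separated on the scale $1/N$. Averaged over the retained levels
with $n<\nu\rr N$, a term therefore gives $1+o(1)$ if $\gamma>1/t$, and $O(1)$
otherwise. Letting $N\to\infty$ and then $t\to\infty$, the mean of $\rho_n$ tends
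to $1-\rr$. Equations \eqref{main} were proved step by step, so they also hold with
the omitted steps removed, and Eq.~\eqref{harmonic} follows.

For the harmonic island Eq.~\eqref{slope} becomes
\begin{equation}
\beta=\frac{\myh}{\rr\,\nu\artanh\sqrt{1-\nu}} .
\end{equation}
It diverges at both ends of the tunneling regime. In between it has a flat minimum
near $2.2\,\myh/\rr$, and it stays within $25\%$ of this value for
$0.3\le\nu\le0.8$. This explains why a power law can fit over many decades.

In summary, we have proved that the small spacings of a kicked system with a random
kick outside the regular region are counted by its tunneling rates, whatever the
phase-space structure inside. The resulting law depends on $\myh\ln s$. The theorem
is asymptotic: it does not determine the shape of a single step, and its constants
are not meant for $N\approx100$. Assumption (i) is proved here only for the
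harmonic island. It cannot simply be dropped, since the doublets of
symmetry-related islands add small spacings of their own. Extending the result to a
single map with a smooth potential remains open.

\begin{thebibliography}{99}

\bibitem{BerTab}
M.~V.~Berry and M.~Tabor, Proc. R. Soc. Lond. A \textbf{356}, 375 (1977).

\bibitem{BGS}
O.~Bohigas, M.~J.~Giannoni, and C.~Schmit, Phys. Rev. Lett. \textbf{52}, 1 (1984).

\bibitem{BerRob}
M.~V.~Berry and M.~Robnik, J. Phys. A \textbf{17}, 2413 (1984).

\bibitem{ProRob}
T.~Prosen and M.~Robnik, J. Phys. A \textbf{26}, 2371 (1993); \textbf{27}, 8059
(1994).

\bibitem{DavHel}
M.~J.~Davis and E.~J.~Heller, J. Chem. Phys. \textbf{75}, 246 (1981).

\bibitem{Shu}
A.~Shudo, \emph{Chaos and Quantum Tunneling}, arXiv:2604.12926.

\bibitem{PodNar}
V.~A.~Podolskiy and E.~E.~Narimanov, Phys. Lett. A \textbf{362}, 412 (2007).

\bibitem{Vid}
G.~Vidmar, H.-J.~St\"ockmann, M.~Robnik, U.~Kuhl, R.~H\"ohmann, and S.~Grossmann,
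J. Phys. A \textbf{40}, 13883 (2007).

\bibitem{BatRob}
B.~Batisti\'c and M.~Robnik, J. Phys. A \textbf{43}, 215101 (2010).

\bibitem{BKLM}
A.~B\"acker, R.~Ketzmerick, S.~L\"ock, and N.~Mertig, Phys. Rev. Lett.
\textbf{106}, 024101 (2011), arXiv:1007.4130.

\bibitem{Rud}
T.~Rudolf, N.~Mertig, S.~L\"ock, and A.~B\"acker, Phys. Rev. E \textbf{85}, 036213
(2012), arXiv:1201.4288.

\bibitem{BatRob13}
B.~Batisti\'c and M.~Robnik, J. Phys. A \textbf{46}, 315102 (2013),
arXiv:1302.7174.

\bibitem{Cra}
B.~Craps, M.~De~Clerck, O.~Evnin, and M.~Pavlov, arXiv:2604.03669.

\bibitem{MarOKe}
J.~Marklof and S.~O'Keefe, Nonlinearity \textbf{18}, 277 (2005).

\bibitem{Gom}
S.~Gomes, \emph{Quantum ergodicity in mixed and KAM Hamiltonian systems},
arXiv:1709.09919.

\bibitem{BKL}
A.~B\"acker, R.~Ketzmerick, and S.~L\"ock, Phys. Rev. E \textbf{82}, 056208 (2010).

\bibitem{DavSim}
E.~B.~Davies and B.~Simon, J. Approx. Theory \textbf{141}, 189 (2006), Theorem~1.
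We use $\cot(\pi/4n)\le4n/\pi$.

\bibitem{ErdTur}
P.~Erd\H os and P.~Tur\'an, Ann. Math. \textbf{51}, 105 (1950).

\bibitem{Her}
M.~R.~Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).

\bibitem{CGK}
J.-M.~Combes, F.~Germinet, and A.~Klein, J. Stat. Phys. \textbf{135}, 201 (2009).

\bibitem{Joy}
For $n\ge1$ the moment $\langle j|\tilde U^n|j\rangle$ is a polynomial in $w_j$
without constant term. For rank-one methods with random phases see A.~Joye,
arXiv:math-ph/0411068.

\bibitem{Min}
N.~Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).

\bibitem{Average}
Average $|1-w_iT_{ii}-w_j(T_{jj}-w_i\det T)|^{-2}$ over $w_j$. This gives
$[a-2\,\text{Re}(w_ia')]^{-1}$ with $a=1+|T_{ii}|^2-|T_{jj}|^2-|\det T|^2$ and
$a'=T_{ii}-T_{jj}^*\det T$. The average over $w_i$ is $(a^2-4|a'|^2)^{-1/2}$.
Expanding gives
$a^2-4|a'|^2=(\Delta+|T_{ij}|^2+|T_{ji}|^2)^2-4|T_{ij}T_{ji}|^2$, and
$|T_{ij}|=|T_{ji}|$ by symmetry. This is the unitary counterpart of the two-site
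integral in Ref.~\cite{Min}.

\bibitem{SivImr}
U.~Sivan and Y.~Imry, Phys. Rev. B \textbf{35}, 6074 (1987).

\bibitem{Sze}
G.~Szeg\H o, \emph{Orthogonal Polynomials} (American Mathematical Society,
Providence, 1975), Sec.~8.22. Beyond the turning point
$q_n=\sqrt{n/(\pi N\sin\alpha)}$ one has
$-N^{-1}\ln|h_n(Nq)|=2\pi\sin\alpha\int_{q_n}^{q}\sqrt{q'^2-q_n^2}\,\text{d}q'+o(1)$.

\end{thebibliography}
\end{document}
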